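# Loss of Strong Order for the Nonlinear Schrödinger Equation with Additive Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper concerns strong approximation of the periodic Schrödinger equation with nonlinearity $|u|^{2\sigma}u$ and additive noise. We show that the familiar order one in probability cannot in general be upgraded to a strong order when $\sigma\ge2$, in any dimension and for either sign of the nonlinearity. For spatially constant noise and data, we determine the logarithmic asymptotics of the smallest error attainable from $N$ values of the Brownian motion. The order is one for $\sigma<2$. For the quintic equation it is given by a moment Lyapunov exponent; the mean-square order drops below one exactly when $T>2^{-7/3}\pi$, and it tends to zero as $T\to\infty$. For $\sigma>2$ the error is $\exp(-(K+o(1))(\log N)^{3/(2\sigma-1)})$ with an explicit $K$, and no method, adaptive or not, has an algebraic rate. An explicit splitting method attains the minimal errors on this scale. The proofs rest on an Itô formula for the distance between nearby solutions and on a change of measure.

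## 1. Introduction

The nonlinear Schrödinger equation with additive noise reads
$$
du=\bigl(i\Delta u\pm i|u|^{2\sigma}u\bigr)\,dt+dW^Q\quad\text{in }\mathbb T^d\times(0,T),\qquad u(0)=u_0. \tag{1.1}
$$
Here $\mathbb T^d$ is the unit torus, $d\ge1$, $\sigma\ge1$, and $W^Q$ is a complex Wiener process with covariance $Q$. The plus sign is focusing and the minus sign is defocusing. The values $\sigma=1,2,3$ give the cubic, quintic and septic equations. Equation (1.1) describes waves in a nonlinear dispersive medium subject to thermal or amplifier noise. Its basic theory was developed in [10].

De Bouard and Debussche [11] proved that a time discretization has order one for additive noise. The order is a strong one when the nonlinearity is truncated, and an order in probability otherwise. Strong rates are also known for linear equations [1], for certain nonlocal nonlinearities [7], and under nonlinear damping [15]. For the one-dimensional cubic equation with conservative multiplicative noise, algebraic strong rates were obtained in [9], where the corresponding question for non-monotone equations in general is described as a long-standing open problem. The rates in [8] range from algebraic to logarithmic, according to the tail estimates available. The usual route to an algebraic rate requires exponential moments of the local Lipschitz constant [13], and these are infinite for (1.1) in general. We are not aware of a result that decides whether this is a defect of the proofs or a property of the equation.

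Strong approximation can certainly be slow. This was shown for the Euler scheme in [12], for all methods with fixed observation times in [14, 16], and for adaptive methods in [18, 19]. In these works the coefficients are constructed for the purpose.

We study (1.1) with
$$
u_0\equiv z_0\in\mathbb C,\qquad W^Q(t,x)=W(t)=W^1(t)+iW^2(t), \tag{1.2}
$$
where $W^1,W^2$ are independent standard Brownian motions. Bounded solutions are unique, by Gronwall's inequality in $L^2(\mathbb T^d)$. Complex conjugation allows us to take the plus sign. Then $u(t,\cdot)\equiv Z_t$, where
$$
dZ=b(Z)\,dt+dW,\qquad b(z)=i|z|^{2\sigma}z,\qquad Z_0=z_0. \tag{1.3}
$$
This solution is global, smooth in space, and has Gaussian tails. A loss of order therefore cannot be blamed on blow-up, roughness or missing moments.

Our aim is to find the best possible strong rate for (1.1)–(1.2), for every $\sigma\ge1$ and every moment. The answer changes at $\sigma=2$. For $\sigma>2$ no algebraic rate exists. For $\sigma=2$ no positive order is valid for all $T$. Since (1.2) is an instance of smooth additive noise, this answers the question of algebraic strong rates for (1.1) in the negative for these powers. Our upper bounds concern (1.2) only, and we do not treat space-dependent noise for $\sigma<2$.

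The mechanism is shear-induced chaos. At amplitude $r$, noise and shear together separate nearby solutions at a rate proportional to $r^{2(2\sigma-1)/3}$. Such an amplitude has probability about $e^{-cr^2}$, and the two exponents agree when $\sigma=2$. The two-thirds power law and the rescaling behind it come from Pinsky and Wihstutz [17]. They were applied to Hamiltonian systems in [5] and to the stochastic Hopf normal form in [4]. The use of moment Lyapunov eigenfunctions to control two nearby solutions goes back to [6]. The comparison of noise paths that a method cannot distinguish is standard in lower bounds; see [14, 19]. We combine these tools on a fixed time interval, along rare excursions to large amplitude, with enough precision to obtain matching constants.

Section 2 contains the lemmas on the separation of solutions. In Section 3 we introduce the splitting method and prove the upper and lower error bounds. Section 4 evaluates the rates for the quintic and septic equations.

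## 2. Preliminary results

We identify $\mathbb C$ with $\mathbb R^2$, and write a dot for the Euclidean product and $b'$ for the Jacobian of $b$. Positive constants $c,C$ may depend on fixed parameters, but never on $N$ or on the large parameter $\Lambda$ used below. Set
$$
q=\tfrac23(2\sigma-1),\qquad c_\sigma=(2\sigma)^{2/3},\qquad \lambda(r)=c_\sigma r^q. \tag{2.1}
$$
Thus $q-2$ has the sign of $\sigma-2$.

Since $b(z)\cdot z=0$, we have $d|Z|^2=2\,dt+2Z\cdot dW$. Hence (1.3) has a unique global strong solution, and the process $|Z|$ has the law of $|z_0+W|$. In particular,
$$
\mathbb P\Bigl(\sup_{t\le T}|Z_t|\ge|z_0|+\rho\Bigr)\le4e^{-\rho^2/(4T)},\qquad \rho>0. \tag{2.2}
$$

We first recall the properties of a linear model. Let $Y=(x,y)$ solve $dx=y\,dB$, $dy=x\,dt$, with $Y_0\ne0$ and a real Brownian motion $B$. Its generator is $\mathcal L=x\partial_y+\frac12y^2\partial_x^2$.

**Lemma 2.1.** *The limit $L(\theta)=\lim_{t\to\infty}t^{-1}\log\mathbb E|Y_t|^\theta$ exists for all $\theta\in\mathbb R$. It is convex and analytic, and*
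$$
L(0)=0,\qquad L'(0)=\gamma_0:=\frac{\pi}{2^{1/3}3^{1/6}\Gamma(1/3)^2}\approx0.2893,\qquad L(2)=2^{1/3}. \tag{2.3}
$$
*For each $\theta$ there is a smooth positive function $F_\theta$ on $\mathbb R^2\setminus\{0\}$, homogeneous of degree $\theta$, with $\mathcal LF_\theta=L(\theta)F_\theta$. We take $F_0=1$.*

*Proof.* Apart from the values of $L'(0)$ and $L(2)$, this is the theorem on moment exponents of Arnold, Oeljeklaus and Pardoux [3]. It applies to a linear system whose projection to projective space satisfies Hörmander's condition and is approximately controllable. It also identifies $L'(0)$ with the almost sure Lyapunov exponent.

In the angle $\phi$ modulo $\pi$, our drift and noise fields are $h_0=\cos^2\phi\,\partial_\phi$ and $h_1=-\sin^2\phi\,\partial_\phi$. The field $h_1$ vanishes only at $\phi=0$, where $h_0\neq0$ and $[h_0,[h_0,h_1]]\ne0$. Both hypotheses follow.

The Lyapunov exponent $\gamma_0$ was computed in [2]; see also [4, Section 3.2]. Finally, $F=2^{1/3}x^2+2^{2/3}xy+y^2$ is positive definite and satisfies $\mathcal LF=2^{1/3}F$. This gives $L(2)$. ∎

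The next lemma transfers these eigenfunctions to (1.3). It allows for errors in the linearized equation, so it applies both to a second solution and to a numerical approximation.

**Lemma 2.2.** *There are $m\ge1$, depending only on $\sigma$, and smooth functions $f_\theta$ on $\mathbb C\times(\mathbb C\setminus\{0\})$, $\theta\in\mathbb R$, with*
$$
\bigl|f_\theta(z,\xi)-\theta\log|\xi|\bigr|\le C\log(2+|z|), \tag{2.4}
$$
*for which the following holds. Let $Z$ solve (1.3), let $\Lambda\ge2$, and let*
$$
dD=\bigl(b'(Z)D+\alpha\bigr)\,dt+\beta\,dW, \tag{2.5}
$$
*where $\alpha$ is an adapted vector and $\beta$ is an adapted real $2\times2$ matrix. At all times at which*
$$
|Z|\le\Lambda,\qquad D\ne0,\qquad|\alpha|+|\beta|\le\Lambda^{-m}|D|, \tag{2.6}
$$
*we have*
$$
df_\theta(Z,D)=\Bigl(L(\theta)\lambda(|Z|)-\tfrac12|\Gamma_\theta|^2+O(1)\Bigr)dt+\Gamma_\theta\cdot dW, \tag{2.7}
$$
*where $\Gamma_0=0$ and*
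$$
|\Gamma_\theta|^2\le C\bigl(1+\lambda(|Z|)\bigr),\qquad|Z\cdot\Gamma_\theta|\le C. \tag{2.8}
$$

*Proof.* Put $\psi=\log F_\theta$, so that
$$
\mathcal L\psi+\tfrac12(y\psi_x)^2=L(\theta).
$$
Applying one or more of the fields $x\partial_x$, $y\partial_x$, $x\partial_y$ to $\psi$ gives a function that is homogeneous of degree zero, and hence bounded.

For $z=re^{i\phi}$ with $r\ge\frac12$, write $\xi=e^{i\phi}(\xi_1+i\xi_2)$ and define
$$
k=r\sqrt{\lambda(r)},\qquad x=k\xi_1,\qquad y=\xi_2,\qquad\tilde f(z,\xi)=\psi(x,y).
$$
With $\xi$ held fixed, derivatives in $z$ act on $\psi$ as
$$
\partial_r=\frac{1+q/2}{r}\,x\partial_x,\qquad
\frac1r\partial_\phi=\sqrt\lambda\,y\partial_x-\frac1{r^2\sqrt\lambda}\,x\partial_y. \tag{2.9}
$$
Consequently
$$
\Delta_z\tilde f=\lambda y^2\psi_{xx}+O(1),\qquad|\nabla_z\tilde f|^2=\lambda(y\psi_x)^2+O(1),\qquad z\cdot\nabla_z\tilde f=O(1).
$$

Next,
$$
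b'(z)\xi=ir^{2\sigma}\xi+2\sigma r^{2\sigma}\xi_1\,ie^{i\phi}.
$$
The function $\tilde f$ is invariant under simultaneous rotation of $z$ and $\xi$. Thus the contribution of $ir^{2\sigma}\xi$ cancels $b\cdot\nabla_z\tilde f$. Since $2\sigma r^{2\sigma}=k\lambda$, the remaining term contributes $\lambda x\psi_y$. Therefore the operator
$$
\mathcal A=b\cdot\nabla_z+\tfrac12\Delta_z+(b'(z)\xi)\cdot\nabla_\xi
$$
satisfies
$$
\mathcal A\tilde f+\tfrac12|\nabla_z\tilde f|^2=L(\theta)\lambda(r)+O(1). \tag{2.10}
$$

Take a smooth cutoff $\chi$ with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$, and set
$$
f_\theta=\chi(r)\tilde f+(1-\chi(r))\,\theta\log|\xi|.
$$
For $r\le1$, the left side of (2.10), with $f_\theta$ in place of $\tilde f$, is bounded by homogeneity and compactness. So is $\nabla_zf_\theta$. Hence $f_\theta$ satisfies (2.10) everywhere, and $\nabla_zf_\theta$ satisfies (2.8). Because $k$ is a power of $r$, we also have (2.4) and
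$$
|\xi|\bigl(|\nabla_\xi f_\theta|+|\nabla_z\nabla_\xi f_\theta|\bigr)+|\xi|^2|\nabla_\xi^2f_\theta|\le C(2+r)^{m_0},
$$
with $m_0$ depending only on $\sigma$.

Choose $m=m_0+1+q/2$ and apply Itô's formula. Under (2.6), the drift terms containing $\alpha$ or $\beta$ are bounded. The noise coefficient is
$$
\Gamma_\theta=\nabla_zf_\theta+\beta^{T}\nabla_\xi f_\theta=\nabla_zf_\theta+O(\Lambda^{-1-q/2}).
$$
Since $|\nabla_zf_\theta|\le C\Lambda^{q/2}$, we get $|\Gamma_\theta|^2=|\nabla_zf_\theta|^2+O(1)$, and (2.7)–(2.8) follow. ∎

From now on we fix
$$
\varepsilon=\Lambda^{-m-4\sigma-1}.
$$

**Remark 1.** The best one-sided Lipschitz constant of $b$ at amplitude $r$ is $\sigma r^{2\sigma}$. Lemma 2.2 replaces it by a multiple of $r^q$. This gain is why the threshold is $\sigma=2$ and not $\sigma=1$.

We next determine the cost of an excursion to large amplitude.

**Lemma 2.3.** *Let $q\ge2$ and $S>0$, and let $\mu(S)$ be the infimum of $\frac12\int_0^S|\dot\varphi|^2dt$ over $\varphi\in H^1(0,S;\mathbb C)$ with $\varphi(0)=0$ and $\int_0^S|\varphi|^qdt=1$. Then*
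$$
\mu(S)=\frac{\mathrm B(1/q,1/2)^2}{2q(q+2)}\Bigl(\frac{q+2}2\Bigr)^{2/q}S^{-1-2/q}, \tag{2.11}
$$
*where $\mathrm B$ is the beta function. The infimum is attained by a real, increasing, concave $C^1$ function. Moreover, as $\ell\to\infty$,*
$$
\mathbb P\Bigl(\int_0^T\lambda(|Z_t|)\,dt\ge\ell\Bigr)\le\exp\Bigl(-\bigl(\mu(T)+o(1)\bigr)(\ell/c_\sigma)^{2/q}\Bigr). \tag{2.12}
$$

*Proof.* A minimizer exists by compact embedding. Replacing it by $\int_0^t|\dot\varphi|$ and renormalizing, we may take it real and nondecreasing. It solves $-\ddot\varphi=c\varphi^{q-1}$ with $c>0$ and $\dot\varphi(S)=0$, so it is concave.

By scaling, it suffices to take $S=1$. Normalize instead by $\varphi(1)=1$. The first integral gives $\dot\varphi=A\sqrt{1-\varphi^q}$ with $A=\mathrm B(1/q,1/2)/q$. It follows that
$$
\int_0^1\varphi^q\,dt=\frac2{q+2},\qquad\int_0^1\dot\varphi^2\,dt=\frac{A^2q}{q+2},
$$
which proves (2.11). Since $|Z|$ has the law of $|z_0+W|$, (2.12) is Schilder's upper bound for the $L^q(0,T)$ norm of $W$. ∎

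For $\sigma=2$ we have $\mu(S)=\pi^2/(8S^2)$. By Lemma 2.1, $L$ increases strictly from $0$ to $\infty$ on $[0,\infty)$. We may therefore define $\theta_S>0$ and $K_S>0$ by
$$
c_\sigma L(\theta_S)=\frac{\pi^2}{8S^2}\quad(\sigma=2),\qquad
K_S=\frac{\mu(S)}{(c_\sigma\gamma_0)^{2/q}}\quad(\sigma>2). \tag{2.13}
$$
Both depend continuously on $S$. Put
$$
J_S(\Lambda)=\theta_S\Lambda\quad(\sigma=2),\qquad J_S(\Lambda)=K_S\Lambda^{2/q}\quad(\sigma>2).
$$

The following lemma is the main ingredient of the lower bounds. It estimates the probability that an initial distance $e^{-\Lambda}$ grows to almost unit size.

**Lemma 2.4.** *Let $\sigma\ge2$ and $S>0$. Let $Z$ and $\tilde Z$ solve (1.3) with the same $W$, starting from $z$ and $\tilde z$, where $2\le|z|\le4$ and $|\tilde z-z|=e^{-\Lambda}$. There is $m_1$, depending only on $\sigma$, such that*
$$
\mathbb P\bigl(|\tilde Z_S-Z_S|\ge\Lambda^{-m_1}\bigr)\ge\exp\bigl(-(1+o(1))J_S(\Lambda)\bigr) \tag{2.14}
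$$
*as $\Lambda\to\infty$, uniformly in $z$ and $\tilde z$.*

*Proof.* The difference $D=\tilde Z-Z$ solves $\dot D=\bigl(\int_0^1b'(Z+sD)\,ds\bigr)D$, so it never vanishes. While $|Z|\le\Lambda$ and $|D|\le\varepsilon$, it satisfies (2.5) with $\beta=0$ and $|\alpha|\le C\Lambda^{2\sigma}|D|^2$. Thus (2.6) holds for large $\Lambda$.

*Step 1: a change of measure.* Fix $S'\in(0,S)$ and $\eta>0$. Let $\theta=\theta_{S'}$ if $\sigma=2$, and let $\theta=0$ if $\sigma>2$. Define $R$ by
$$
c_\sigma L'(\theta)R^q=(1+\eta)\Lambda .
$$
Then $R\to\infty$ and $R\le C\sqrt\Lambda$. Let $\varphi$ be the minimizer of Lemma 2.3 on $[0,S']$, and write $r=|Z|$ and $n=Z/|Z|$. Let $\zeta$ be the first time at which
$$
t=S',\qquad |D_t|=\varepsilon,\qquad r_t=1,\qquad\text{or}\qquad|r_t-R\varphi(t)|=\sqrt R .
$$
Up to time $\zeta$ we have $1\le r\le CR\le\Lambda$. Set
$$
v=(R\dot\varphi\,n+\Gamma_\theta)\mathbf 1_{\{t\le\zeta\}}.
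$$
By (2.8), and since $\Gamma_0=0$, we have $|v|\le CR$. Girsanov's theorem gives a measure $\mathbb Q$ under which $\widehat W=W-\int v\,dt$ is a Brownian motion, and
$$
\log\frac{d\mathbb Q}{d\mathbb P}=\frac12\int_0^\zeta|v|^2dt+\int_0^\zeta v\cdot d\widehat W. \tag{2.15}
$$
We write $o_{\mathbb Q}(a)$ for a term whose quotient by $a$ tends to zero in $\mathbb Q$-probability, uniformly in $z$ and $\tilde z$.

Since $|n\cdot\Gamma_\theta|\le C$, Itô's formula gives
$$
r_t=r_0+R\varphi(t)+B_t+O(t),\qquad t\le\zeta,
$$
with a real $\mathbb Q$-Brownian motion $B$. Concavity gives $\varphi(t)\ge ct$, and $r_0\ge2$. Hence, with $\mathbb Q$-probability tending to one, neither of the two conditions on $r$ causes the stopping.

*Step 2: growth under $\mathbb Q$.* Put
$$
H=\log\frac{|D_\zeta|}{|D_0|}\le\Lambda,\qquad I=\int_0^\zeta\lambda(r_t)\,dt\le C\Lambda .
$$
For any fixed $\theta'$, (2.7) and (2.8) give, up to time $\zeta$,
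$$
df_{\theta'}=\Bigl(L(\theta')\lambda-\tfrac12|\Gamma_{\theta'}|^2+\Gamma_{\theta'}\cdot\Gamma_\theta+O(R)\Bigr)dt+\Gamma_{\theta'}\cdot d\widehat W. \tag{2.16}
$$
The stochastic integral has variance at most $C\Lambda$. Subtract the same identity for $\theta'=\theta$. The quadratic terms combine into $-\frac12|\Gamma_{\theta'}-\Gamma_\theta|^2\le0$. By (2.4),
$$
(\theta'-\theta)H\le\bigl(L(\theta')-L(\theta)\bigr)I+o_{\mathbb Q}(\Lambda).
$$
Using $\theta'$ arbitrarily close to $\theta$ on either side, and $I\le C\Lambda$, we obtain
$$
H=L'(\theta)I+o_{\mathbb Q}(\Lambda). \tag{2.17}
$$

If $\zeta=S'$, then $I=(1+o(1))c_\sigma R^q$. In that case (2.17) gives $H=(1+\eta)\Lambda+o_{\mathbb Q}(\Lambda)$, whereas $H\le\Lambda$. It follows that the event $A=\{|D_\zeta|=\varepsilon\}$ has $\mathbb Q(A)\to1$. In particular,
$$
H=\Lambda+o_{\mathbb Q}(\Lambda),\qquad I=\frac{\Lambda}{L'(\theta)}+o_{\mathbb Q}(\Lambda).
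$$

*Step 3: return to $\mathbb P$.* The stochastic integral in (2.15) has variance at most $CR^2$, and the cross term in $|v|^2$ is $O(R)$. Therefore
$$
\log\frac{d\mathbb Q}{d\mathbb P}\le\mu(S')R^2+\frac12\int_0^\zeta|\Gamma_\theta|^2dt+o_{\mathbb Q}(R^2).
$$
If $\sigma>2$, the integral vanishes and $\mu(S')R^2=(1+\eta)^{2/q}J_{S'}(\Lambda)$.

If $\sigma=2$, then (2.16) with $\theta'=\theta$ and (2.13) give
$$
\frac12\int_0^\zeta|\Gamma_\theta|^2dt=\theta H-L(\theta)I+o_{\mathbb Q}(\Lambda),\qquad
\mu(S')R^2=(1+\eta)\frac{L(\theta)}{L'(\theta)}\Lambda .
$$
Their sum is at most $(1+\eta)\theta\Lambda+o_{\mathbb Q}(\Lambda)$, because $L(\theta)\le\theta L'(\theta)$.

In both cases, $\log(d\mathbb Q/d\mathbb P)\le(1+2\eta)J_{S'}(\Lambda)$ on a subset of $A$ of $\mathbb Q$-probability at least $\frac12$. Hence, for large $\Lambda$,
$$
\mathbb P(A)\ge\tfrac12\exp\bigl(-(1+2\eta)J_{S'}(\Lambda)\bigr). \tag{2.18}
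$$

*Step 4: persistence until time $S$.* Work on $A$, and let $\mathbb P_\zeta$ and $\mathbb E_\zeta$ denote conditioning under $\mathbb P$ on the past up to $\zeta$. Let $\Omega_1$ be the event that $|Z|,|\tilde Z|\le3\Lambda$ on $[\zeta,S]$. By (2.2), $\mathbb P_\zeta(\Omega_1^c)\le8e^{-\Lambda^2/(4S)}$. On $\Omega_1$ we have $|\dot D|\le C\Lambda^{2\sigma}|D|$, and so
$$
\int_\zeta^S|D|^2dt\ge c\,\varepsilon^2\Lambda^{-2\sigma}.
$$

The mass difference $X=|\tilde Z|^2-|Z|^2$ is a martingale with $dX=2D\cdot dW$. Thus
$$
\mathbb E_\zeta X_S^2\ge c\,\varepsilon^2\Lambda^{-2\sigma},\qquad\mathbb E_\zeta X_S^4\le C\Lambda^8 .
$$
The Paley–Zygmund inequality gives
$$
\mathbb P_\zeta\bigl(|X_S|\ge c\,\varepsilon\Lambda^{-\sigma}\bigr)\ge c\,\varepsilon^4\Lambda^{-4\sigma-8}.
$$
On $\Omega_1$ we also have $|X_S|\le6\Lambda|D_S|$. Therefore $\mathbb P_\zeta(|D_S|\ge\Lambda^{-m_1})\ge\Lambda^{-m_1}$ for a suitable $m_1$ and all large $\Lambda$.

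Combine this with (2.18), and note that $\log\Lambda=o(J_S(\Lambda))$. Letting $\eta\downarrow0$ and $S'\uparrow S$ proves (2.14). ∎

The last lemma produces an initial separation from a small change of the noise. For a real piecewise linear function $h$ with $h(0)=0$, let $Z^h$ solve (1.3) with $W+h$ in place of $W$.

**Lemma 2.5.** *There is $w_0\in(0,1]$ with the following property. Let $0<s<s+w\le T$ and $w\le w_0$. The event*
$$
\Omega_0=\{|Z_t-3|\le w_0\ \text{ for all }t\in[s,s+w]\}
$$
*has positive probability. If $0\le h\le w_0$ and $h$ vanishes outside $(s,s+w)$, then on $\Omega_0$*
$$
c\int_0^Th\,dt\le|Z^h_{s+w}-Z_{s+w}|\le C\int_0^Th\,dt. \tag{2.19}
$$

*Proof.* Up to the exit time from any ball, the law of $Z$ is equivalent to that of $z_0+W$. Hence $\mathbb P(\Omega_0)>0$.

The function $U=Z^h-Z-h$ vanishes at $s$ and solves
$$
\dot U=M_t(U+h),\qquad M_t=\int_0^1b'\bigl(Z+a(Z^h-Z)\bigr)\,da .
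$$
On $\Omega_0$, as long as $|U|\le w_0$, we have $|M_t-b'(3)|\le Cw_0$. Gronwall's inequality gives $|U|\le C\int h\le Cw_0^2$. For small $w_0$, the bound $|U|\le w_0$ therefore persists on $[s,s+w]$. Since $b'(3)1=i(2\sigma+1)3^{2\sigma}$, it follows that
$$
\Bigl|U_{s+w}-i(2\sigma+1)3^{2\sigma}\int_0^T h\,dt\Bigr|\le Cw_0\int_0^T h\,dt .
$$
This proves (2.19) for small $w_0$. ∎

## 3. A splitting method and minimal errors

Let $\tau=T/N$ and $t_n=n\tau$, and let $\Phi_t(z)=e^{it|z|^{2\sigma}}z$ be the flow of $b$. We consider the explicit Lie splitting method
$$
u^{n+1}=e^{i\tau\Delta}\Phi_\tau\bigl(u^n+W^Q(t_{n+1})-W^Q(t_n)\bigr),\qquad u^0=u_0 . \tag{3.1}
$$
A closely related method is studied in [7]. Under (1.2), the iterates are constants $u^n\equiv\hat Z_n$.

Fix $1\le p<\infty$. The error of an approximation $U$ is
$$
\bigl(\mathbb E\|u(T)-U\|_{L^2(\mathbb T^d)}^p\bigr)^{1/p}.
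$$
Replacing $U$ by its spatial mean does not increase the error, so we only consider complex-valued $U$. We distinguish three quantities.

- $\hat e_N$ is the error of (3.1).
- $e_N$ is the infimum of the errors of all measurable functions of $W(s_1),\dots,W(s_N)$, over all deterministic $s_1,\dots,s_N\in[0,T]$.
- $e_N^{\rm ad}$ is the infimum over adaptive methods with at most $N$ evaluations of $W$ on average. Such a method chooses each evaluation time, its stopping decision and its output measurably from the values already seen and an independent random seed.

Clearly $e_N^{\rm ad}\le e_N\le\hat e_N$.

**Theorem 3.1.** *Consider (1.1)–(1.2), with any $d\ge1$, $T>0$, $z_0\in\mathbb C$, and either sign. Let $\theta_T$ and $K_T$ be given by (2.13), and let $E_N$ stand for either $e_N$ or $\hat e_N$. As $N\to\infty$,*
$$
E_N=N^{-1+o(1)}\qquad\text{if }1\le\sigma<2, \tag{3.2}
$$
$$
E_N=N^{-\min\{1,\,\theta_T/p\}+o(1)}\qquad\text{if }\sigma=2, \tag{3.3}
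$$
$$
E_N=\exp\Bigl(-\Bigl(\frac{K_T}p+o(1)\Bigr)(\log N)^{3/(2\sigma-1)}\Bigr)\qquad\text{if }\sigma>2. \tag{3.4}
$$

*Proof.* It suffices to bound $\hat e_N$ from above and $e_N$ from below. Put $\Lambda=\log N$, and let $N$ be large.

*Step 1: the error equation.* On $[t_n,t_{n+1}]$ define
$$
V_t=\hat Z_n+W(t)-W(t_n),\qquad \hat Z(t)=\Phi_{t-t_n}(V_t).
$$
This is a continuous interpolation of the iterates, and $|V_t|=|\hat Z(t)|$. By Itô's formula,
$$
d\hat Z=\Bigl(b(\hat Z)+\tfrac12\Delta_z\Phi_{t-t_n}(V_t)\Bigr)dt+\Phi'_{t-t_n}(V_t)\,dW .
$$
Direct differentiation gives
$$
|\Phi_s'(z)-\mathrm{Id}|+|\Delta_z\Phi_s(z)|\le Cs(2+|z|)^{4\sigma},\qquad 0\le s\le1 .
$$
Hence $D=\hat Z-Z$ satisfies (2.5), and
$$
|\alpha|+|\beta|\le C\Lambda^{4\sigma}(|D|^2+\tau)\qquad\text{while }|Z|\le\Lambda,\ |D|\le1 .
$$
In particular, (2.6) holds whenever $|Z|\le\Lambda$ and $\tau/\varepsilon\le|D|\le\varepsilon$.

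For $0<\rho\le\varepsilon$, let $\zeta$ be the first time at which $t=T$, $|Z_t|=\Lambda$, or $|D_t|=\rho$. Since $\Phi_\tau$ preserves the modulus and Gaussian increments are rotation invariant, $|\hat Z_N|$ has the law of $|z_0+W(T)|$. Outside an event of probability $Ce^{-c\Lambda^2}$, both $\sup_t|Z_t|$ and $|\hat Z_N|$ are smaller than $\Lambda$. There, either $\zeta=T$ or $|D_\zeta|=\rho$. Using the Cauchy–Schwarz inequality on the exceptional event, we find
$$
\hat e_N^{\,p}\le\mathbb E|D_\zeta|^p+(2\Lambda)^p\,\mathbb P(|D_\zeta|=\rho)+Ce^{-c\Lambda^2}. \tag{3.5}
$$

*Step 2: a Lyapunov function for the error.* Fix $\theta>0$ and $\kappa>L(\theta)$. For small $\eta_0>0$, choose a smooth function $g$ with
$$
g=0\text{ on }(-\infty,0],\qquad 0\le g'\le1,\qquad0\le g''\le\eta_0,\qquad g(s)\ge s-C_{\eta_0}.
$$
Let $f_*=\theta\log(\tau/\varepsilon)+C_1\log\Lambda$. By (2.4), we can choose $C_1$ so that $f_\theta(z,\xi)<f_*$ whenever $|z|\le\Lambda$ and $0<|\xi|\le2\tau/\varepsilon$. Define
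$$
G=\exp g\bigl(f_\theta(Z,D)-f_*\bigr),
$$
with $G=1$ when $D=0$. This is a smooth function of $(Z,D)$, and it equals $1$ for $|D|\le2\tau/\varepsilon$. Up to time $\zeta$, (2.4) gives
$$
G\ge\Lambda^{-C}(N|D|)^\theta. \tag{3.6}
$$

Wherever $g'$ or $g''$ is nonzero, Lemma 2.2 applies. The drift of $G$ there is
$$
G\Bigl[g'\bigl(L(\theta)\lambda+O(1)\bigr)+\tfrac12\bigl((g')^2-g'+g''\bigr)|\Gamma_\theta|^2\Bigr].
$$
We have $(g')^2\le g'$. By (2.8), a sufficiently small $\eta_0$ therefore yields
$$
dG\le G\bigl(\kappa\lambda(|Z|)+C\bigr)dt+Gg'\,\Gamma_\theta\cdot dW,\qquad G_0=1. \tag{3.7}
$$

*Step 3: the upper bound for $\sigma\le2$.* Take $\rho=\varepsilon$. Let $\theta=p$ if $\sigma<2$, and let $0<\theta<\min\{p,\theta_T\}$ if $\sigma=2$. By (2.1) and (2.13), we can choose $\kappa>L(\theta)$ and $0<\omega<\pi/(2T)$ with
$$
\kappa\lambda(r)\le\tfrac12\omega^2r^2+C .
$$
Put $a(t)=\omega\tan(\omega(T-t))$ and $M=\exp(a|Z|^2/2)\ge1$. Since $\dot a+a^2=-\omega^2$,
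$$
dM=M\bigl(a-\tfrac12\omega^2|Z|^2\bigr)dt+MaZ\cdot dW .
$$
By (2.8), the cross variation of $G$ and $M$ is at most $CGM\,dt$. Thus $e^{-Ct}GM$, stopped at $\zeta$, is a supermartingale, and $\mathbb EG_\zeta\le C$.

Now (3.6) gives $\mathbb E|D_\zeta|^\theta\le\Lambda^CN^{-\theta}$. Since $|D_\zeta|\le1$ and $\theta\le p$, Markov's inequality and (3.5) show that $\hat e_N^{\,p}\le N^{-\theta+o(1)}$. This proves the upper bounds in (3.2) and (3.3).

*Step 4: the upper bound for $\sigma>2$.* Fix $0<\eta<\frac12$. Since $L'(0)=\gamma_0$, we can choose $\theta>0$ and $\kappa$ with $L(\theta)<\kappa\le(1+\eta)\gamma_0\theta$. Take
$$
\rho=N^{-\eta},\qquad\ell=\frac{(1-2\eta)\theta\Lambda}{\kappa}\ge\frac{1-2\eta}{1+\eta}\,\frac\Lambda{\gamma_0}.
$$
By (3.7), the process $G\exp\bigl(-\int_0^t(\kappa\lambda+C)\,ds\bigr)$, stopped at $\zeta$, is a supermartingale. Together with (3.6), this gives
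$$
\mathbb P\Bigl(|D_\zeta|=\rho,\ \int_0^T\lambda(|Z|)\,dt\le\ell\Bigr)\le\Lambda^Ce^{\kappa\ell}(N\rho)^{-\theta}=\Lambda^CN^{-\eta\theta}. \tag{3.8}
$$
From (3.5), (3.8) and (2.12),
$$
\hat e_N^{\,p}\le N^{-\eta p}+\Lambda^CN^{-\eta\theta}+\Lambda^C\exp\Bigl(-\Bigl(\Bigl(\frac{1-2\eta}{1+\eta}\Bigr)^{2/q}K_T+o(1)\Bigr)\Lambda^{2/q}\Bigr).
$$
The last term dominates, because $2/q=3/(2\sigma-1)<1$. Letting $\eta\downarrow0$ proves the upper bound in (3.4).

*Step 5: comparison of two noise paths.* Regard $Z_T$ and an approximation $U$ as functions of the path $W$. Let $h$ be as in Lemma 2.5, with $\int\dot h^2dt\le1$. For $\eta>0$ and every measurable set $\mathcal B$ of paths, the Cameron–Martin formula and Hölder's inequality give
$$
\mathbb P(W+h\in\mathcal B)\le C_\eta\,\mathbb P(W\in\mathcal B)^{1/(1+\eta)}.
$$
Apply this to $\mathcal B=\{|Z_T-U|\ge\delta/2\}$. If $U(W+h)=U(W)$ and $|Z_T^h-Z_T|\ge\delta$, then one of $W$ and $W+h$ lies in $\mathcal B$. Consequently
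$$
\mathbb E|Z_T-U|^p\ge c_\eta\,\delta^p\,\mathbb P\bigl(|Z_T^h-Z_T|\ge\delta,\ U(W+h)=U(W)\bigr)^{1+\eta}. \tag{3.9}
$$
The same argument applies in the presence of an independent random seed.

*Step 6: the lower bounds.* Let $U$ use the times $s_1,\dots,s_N$. Fix a window $[s,s+w]$ as in Lemma 2.5, and set
$$
\mathcal T=\{s_1,\dots,s_N\}\cup\bigl([0,T]\setminus(s,s+w)\bigr),\qquad h(t)=\min\{1/N,\operatorname{dist}(t,\mathcal T)\}.
$$
Then $U(W+h)=U(W)$ and $\int\dot h^2\le1$. At least half of the window lies at distance $w/(4N+4)$ or more from $\mathcal T$. Hence
$$
\frac cN\le\int_0^T h\,dt\le\frac1N,
$$
uniformly in the choice of times. Taking $s+w=T$, we obtain $e_N\ge c/N$ from (2.19) and (3.9), for every $\sigma$.

Now let $\sigma\ge2$, and take $s$ and $w$ small. On $\Omega_0$ we have $2\le|Z_{s+w}|\le4$, and (2.19) gives
$$
-\log|Z^h_{s+w}-Z_{s+w}|=\Lambda+O(1).
$$
After time $s+w$, both solutions are driven by the same increments, which are independent of the past. Lemma 2.4 therefore gives
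$$
\mathbb P\bigl(|Z_T^h-Z_T|\ge(2\Lambda)^{-m_1}\bigr)\ge\mathbb P(\Omega_0)\exp\bigl(-(1+o(1))J_{T-s-w}(\Lambda)\bigr).
$$
Insert this into (3.9). Let $N\to\infty$, and then let $\eta,s,w\downarrow0$. The result is
$$
e_N^p\ge\exp\bigl(-(1+o(1))J_T(\log N)\bigr).
$$
Together with $e_N\ge c/N$, this gives all the lower bounds. ∎

Adaptive sampling does not remove the obstruction.

**Theorem 3.2.** *If $\sigma>2$, then*
$$
e_N^{\rm ad}\ge\exp\Bigl(-\Bigl(\Bigl(\frac32\Bigr)^{2/q}\frac{K_T}p+o(1)\Bigr)(\log N)^{3/(2\sigma-1)}\Bigr).
$$
*If $\sigma=2$ and $\theta_T<\frac23$, then*
$$
e_N^{\rm ad}\ge N^{-\frac{3\theta_T}{p(2-3\theta_T)}-o(1)}.
$$

*Proof.* Fix $\nu>0$, and divide the window $[s,s+w]$ into $n=\lceil N^{1+\nu}\rceil$ equal cells. The method makes at most $N$ evaluations on average. Hence there is a cell whose interior it samples with probability at most $N^{-\nu}$.

Let $h$ be the tent function on this cell with slopes $\pm\sqrt n$. Then
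$$
\int\dot h^2dt=w\le1,\qquad\max h=\frac{w}{2\sqrt n},\qquad\int h\,dt=\frac{w^2}{4n^{3/2}}.
$$
Suppose that the method, run on $W$, does not sample the interior of the cell. By induction on the evaluations, it then sees the same values when run on $W+h$, so $U(W+h)=U(W)$.

Put $\Lambda=\frac32(1+\nu)\log N$ and $\delta=(2\Lambda)^{-m_1}$. By Lemmas 2.5 and 2.4, the probability in (3.9) is at least
$$
\mathbb P(\Omega_0)\exp\bigl(-(1+o(1))J_{T-s-w}(\Lambda)\bigr)-N^{-\nu}.
$$
If $\sigma>2$, the term $N^{-\nu}$ is negligible for every $\nu>0$. If $\sigma=2$, it is negligible for $\nu>3\theta_T/(2-3\theta_T)$ and small $s,w$. Apply (3.9), let $\eta,s,w\downarrow0$, and let $\nu$ decrease to its lower limit. ∎

**Remark 2.** The first inequality in (3.8) holds for every $\sigma\ge1$ and every $\ell$. Taking $\rho=N^{-1+\eta}$ and $\ell=\sqrt\Lambda$ shows that $N^{1-\eta}|\hat Z_N-Z_T|\to0$ in probability. The loss of strong order is thus caused entirely by rare events.

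**Remark 3.** The lower bounds place no restriction on the spatial discretization or on the arithmetic cost. The only property of $i\Delta$ that was used is that it annihilates constants. The results therefore remain valid with Neumann boundary conditions, and after a viscous term is added to (1.1).

## 4. Examples

We close by evaluating the formulas in two cases.

**Example 1: the quintic equation.** For $\sigma=2$, (2.13) reads
$$
L(\theta_T)=\frac{\pi^2}{2^{13/3}T^2}.
$$
Since $L(2)=2^{1/3}$, the best mean-square order equals one if and only if
$$
T\le T_*=2^{-7/3}\pi\approx0.623 .
$$
For $T>T_*$ it equals $\theta_T/2<1$. Convexity gives $L(\theta)\ge\gamma_0\theta$, so
$$
\theta_T\le\frac{\pi^2}{2^{13/3}\gamma_0T^2}\approx\frac{1.69}{T^2},
$$
with asymptotic equality as $T\to\infty$. For every fixed $T$, order one fails in all moments $p>\theta_T$.

**Example 2: the septic equation.** For $\sigma=3$ we have $q=10/3$, and (2.11) and (2.13) give $K_T\approx1.08\,T^{-8/5}$. Hence
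$$
e_N=\exp\Bigl(-\Bigl(\frac{K_T}p+o(1)\Bigr)(\log N)^{3/5}\Bigr).
$$
Weakening the noise does not restore an algebraic rate. Indeed, replacing $W$ by $\delta W$ with $\delta>0$ amounts, after rescaling time and amplitude, to replacing $T$ by $\delta^{2\sigma/(\sigma+1)}T$. This changes only the constant $K_T$.

## References

1. R. Anton and D. Cohen, *Exponential integrators for stochastic Schrödinger equations driven by Itô noise*, arXiv:1601.06623.
2. S. T. Ariaratnam and W.-C. Xie, *Lyapunov exponent and rotation number of a two-dimensional nilpotent stochastic system*, Dynam. Stability Systems 5 (1990), 1–9.
3. L. Arnold, E. Oeljeklaus and E. Pardoux, *Almost sure and moment stability for linear Itô equations*, in Lyapunov Exponents, Lecture Notes in Math. 1186, Springer, 1986, 129–159.
4. P. H. Baxendale, *Lyapunov exponents and shear-induced chaos for a Hopf bifurcation with additive noise*, arXiv:2312.03962.
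5. P. H. Baxendale and L. Goukasian, *Lyapunov exponents for small random perturbations of Hamiltonian systems*, Ann. Probab. 30 (2002), 101–134.
6. P. H. Baxendale and D. W. Stroock, *Large deviations and stochastic flows of diffeomorphisms*, Probab. Theory Related Fields 80 (1988), 169–215.
7. C.-E. Bréhier and D. Cohen, *Analysis of a splitting scheme for a class of nonlinear stochastic Schrödinger equations*, arXiv:2007.02354.
8. J. Cui, *Explicit numerical methods for high dimensional stochastic nonlinear Schrödinger equation: divergence, regularity and convergence*, arXiv:2112.10177.
9. J. Cui, J. Hong, Z. Liu and W. Zhou, *Strong convergence rate of splitting schemes for stochastic nonlinear Schrödinger equations*, J. Differential Equations 266 (2019), 5625–5663.
10. A. de Bouard and A. Debussche, *The stochastic nonlinear Schrödinger equation in $H^1$*, Stochastic Anal. Appl. 21 (2003), 97–126.
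11. A. de Bouard and A. Debussche, *Weak and strong order of convergence of a semidiscrete scheme for the stochastic nonlinear Schrödinger equation*, Appl. Math. Optim. 54 (2006), 369–399.
12. M. Hairer, M. Hutzenthaler and A. Jentzen, *Loss of regularity for Kolmogorov equations*, Ann. Probab. 43 (2015), 468–527.
13. M. Hutzenthaler and A. Jentzen, *On a perturbation theory and on strong convergence rates for stochastic ordinary and partial differential equations with nonglobally monotone coefficients*, Ann. Probab. 48 (2020), 53–93.
14. A. Jentzen, T. Müller-Gronbach and L. Yaroslavtseva, *On stochastic differential equations with arbitrary slow convergence rates for strong approximation*, Commun. Math. Sci. 14 (2016), 1477–1500.
15. K. Klioba, *Strong convergence rates of tamed exponential Euler schemes for superlinear hyperbolic SPDEs*, arXiv:2609.08872.
16. T. Müller-Gronbach and L. Yaroslavtseva, *A note on strong approximation of SDEs with smooth coefficients that have at most linearly growing derivatives*, arXiv:1707.08818.
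17. M. A. Pinsky and V. Wihstutz, *Lyapunov exponents of nilpotent Itô systems*, Stochastics 25 (1988), 43–57.
18. Y. Qiao, C. Li and W. Cao, *On scalar autonomous stochastic differential equations with arbitrarily slow convergence rates for adaptive strong approximation*, arXiv:2612.25913.
19. L. Yaroslavtseva, *On non-polynomial lower error bounds for adaptive strong approximation of SDEs*, J. Complexity 42 (2017), 1–18.
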